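\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\Fin}{{\rm Fin}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\mk}{{\rm mk}}
\newcommand{\val}{{\mathbf{val}}}
\newcommand{\nor}{{\mathbf{nor}}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
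\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sparse Hindman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge 2$ we construct a set of positive integers which contains no
$k+1$ numbers together with all their sums, although in each of its finite
partitions some piece contains all sums of at most $k$ terms of an infinite
sequence. This solves the problem of a sparse version of Hindman's theorem.
We also construct a set which belongs to no idempotent ultrafilter and has
the partition property for Schreier sums, whose lengths are unbounded. The
first result is then extended to creatures.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Introduction}
A partition theorem finds a homogeneous configuration inside a rich
structure, and one may ask how much of the richness is needed. For finite
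configurations very little is needed. There are $K_4$--free graphs in which
every $2$--colouring of the edges has a monochromatic triangle (Folkman
\cite{Fo}). There are sets with no arithmetic progression of length $k+1$ on
which van der Waerden's theorem holds for length $k$ (Spencer \cite{Sp}).
Sparse theorems of this kind were proved for finite unions by
Ne\v{s}et\v{r}il and R\"odl \cite{NR}, and for $(m,p,c)$--sets by Leader and
Russell \cite{LR}.

Infinite configurations have been harder to treat. The usual proof of
Hindman's theorem \cite{Hi} finds the homogeneous piece in an idempotent
ultrafilter, and Ros{\l}anowski and Shelah \cite{RS} turned this argument
into a general scheme of partition theorems for creatures. An idempotent
gives sums of all lengths, even if only sums of at most two terms are
wanted. Is this surplus unavoidable? The precise problem, which goes back to
Ne\v{s}et\v{r}il and R\"odl and is among those collected by Hindman, Leader
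and Strauss \cite{HLS}, asks for a set on which Hindman's theorem holds for
sums of at most $k$ terms, but which includes no set $\FS_{\le k+1}(Y)$ with
$Y$ infinite. As far as we know it was open for every $k\ge2$, even if one
only demands that the set is not an IP set.

We solve this problem, in a stronger form, and go on to sums of unbounded
length. The main results (\ref{mainA} and \ref{mainB}) are the following.
\begin{enumerate}
\item[(A)] {\em For every $k\ge2$ there is $S\subseteq\bbN$ such that in
every finite partition of $S$ some piece includes $\FS_{\le k}(Y)$ for an
infinite set $Y$, and yet no $k+1$ positive integers have all their
non-empty subsums in $S$.}
\item[(B)] {\em There is $S\subseteq\bbN$, not an IP set, such that for
every finite partition of $S$ there are $y_0<y_1<\ldots$ for which all sums
$\sum_{i\in F}y_i$ with $1\le|F|\le\min(F)+1$ lie in one piece.}
\end{enumerate}
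Neither set belongs to an idempotent ultrafilter. Question 12 of \cite{HLS}
asks, less formally, for a proof of the case of two terms which does not
also prove Hindman's theorem; see \cite{CKLZ} for its logical side. Di Nasso
and Jin \cite{DJ} gave such a proof for the weaker configuration
$A\cup B\cup(A+B)$. Our results separate the two partition properties as
properties of sets. They do not compare logical strength, because we use
idempotents of auxiliary semigroups.

The idea is to let the last point of a finite set carry a code which tells
how to cut the set into pieces. In a union of several sets only the last
code is read, and every summand adds to the number of pieces. Restricting
this number therefore forbids long unions. On the other hand, a minimal
idempotent absorbs the codes of the earlier summands, and we can arrange
that the colour of a union depends on the number of its pieces alone. The
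closest precedent is Zelenyuk's construction of non-idempotent elements of
finite order in $\beta\bbN$ \cite{Ze1,Ze2}. From it we take the idea that
information at the right end of an ultrafilter can be erased by multiplying
by an idempotent. (In the partition theorems obtained there, the terms and
the sums of two terms lie in different pieces.) Our use of comparable
minimal idempotents and a retraction comes from Carlson \cite{Ca} and
Bergelson, Blass and Hindman \cite{BBH}.

The first section defines the codes and shows how they forbid long unions.
The second section reduces the infinite partition problem to one about
finite arithmetic progressions (\ref{transfer}), and the third supplies the
progressions and proves (A). In the fourth section the codes are decision
trees, and we prove (B). The last section extends (A) to creatures. Besides
basic facts on compact semigroups we quote only the Hales--Jewett theorem
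and Szemer\'edi's theorem in random sets. Neither is needed for (A) with
$k=2$.
\medskip

\noindent{\bf Notation}:\quad $\omega=\{0,1,\ldots\}$,
$\bbN=\omega\setminus\{0\}$ and $n=\{0,\ldots,n-1\}$. The set of even members
of $\omega$ is called $E$.

$\bullet$ $\Fin$ is the family of finite subsets of $\omega$. A {\em block
sequence\/} is a sequence $\langle x_i:i<\omega\rangle$ of non-empty finite
sets with $\max(x_i)<\min(x_{i+1})$. We write $x_F=\bigcup_{i\in F}x_i$.

$\bullet$ For $Y\subseteq\bbN$, $\FS_{\le k}(Y)$ is the set of sums of at
least one and at most $k$ distinct members of $Y$. An {\em IP set\/} is a
set including $\bigcup_k\FS_{\le k}(Y)$ for some infinite $Y$.

$\bullet$ For an ultrafilter $p$, ``for $p$--most $w$'' means ``for all $w$
in some member of $p$''. If $C$ is a function with finite range, $C(p)$ is
the value of $C(w)$ for $p$--most $w$. For other functions $\varphi$,
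$\varphi(p)$ is the image ultrafilter.

$\bullet$ For a monoid $W$, the space $\beta W\supseteq W$ of ultrafilters
on $W$ is a monoid in which $A\in pq$ if and only if for $p$--most $w$, for
$q$--most $w'$, we have $ww'\in A$. The maps $p\mapsto pq$ are continuous,
and homomorphisms of $W$ induce homomorphisms of $\beta W$ (see
\cite[Chapter 4]{HS}). For $P\in W$ and $C$ with finite range,
\begin{equation}\label{typ}
C(Pwq)=C(Ppq)\quad\mbox{ for $p$--most }w.
\end{equation}

\section{Markings and counts}

\begin{definition}
\begin{enumerate}
\item A {\em marking\/} is a finite, possibly empty, family of pairwise
disjoint non-empty finite subsets of $E$.
\item If $x\in\Fin$, $\cB$ is a marking and $x\cap E$ is the union of
exactly $s$ members of $\cB$, then we put $\#(x,\cB)=s$. In all other cases
$\#(x,\cB)$ is undefined.
\end{enumerate}
\end{definition}

\begin{context}
We fix a list $\langle\cB_n:n\mbox{ odd}\rangle$ of markings in which every
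marking appears infinitely often.
\end{context}

\begin{definition}
\begin{enumerate}
\item If $x\in\Fin$ is non-empty and $\max(x)$ is odd, then the {\em count\/}
of $x$ is $\nu(x)=\#(x,\cB_{\max(x)})$, provided that this is defined.
\item For $V\subseteq\bbN$ let $\cS(V)=\{x\in\Fin:\nu(x)\mbox{ is defined and
belongs to }V\}$.
\item A {\em $k$--cube\/} is a set $\{a+\sum_{i\in I}d_i:I\subseteq k\}$,
where $a,d_0,\ldots,d_{k-1}\in\bbN$. The numbers $d_i$ need not be distinct.
\end{enumerate}
\end{definition}

\begin{proposition}\label{neg}
Suppose that $V\subseteq\bbN$, the sets $x_0,\ldots,x_k$ are pairwise
disjoint, and $x_F\in\cS(V)$ for all non-empty $F\subseteq k+1$. Then $V$
includes a $k$--cube.
\end{proposition}

\begin{proof}
We may assume that $x_k$ has the largest maximum. Let $\cB=\cB_{\max(x_k)}$
and $i<k$. Both $x_k\cap E$ and $(x_i\cup x_k)\cap E$ are unions of members
of $\cB$, and hence so is their difference $x_i\cap E$. This set is not
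empty, as $\nu(x_i)\ge1$. Thus $d_i=\#(x_i,\cB)$ is a positive integer, and
for $I\subseteq k$ we have
$\nu(x_k)+\sum_{i\in I}d_i=\nu(x_I\cup x_k)\in V$.
\end{proof}

We pass to integers by the injection $\iota(x)=\sum_{n\in x}3^n$, which
turns disjoint unions into sums.

\begin{observation}\label{three}
Let $\cS\subseteq\Fin$. If all non-empty subsums of a finite or infinite
sequence of positive integers $y_i$ belong to $\iota[\cS]$, then
$y_i=\iota(x_i)$ for pairwise disjoint sets $x_i$ such that $x_F\in\cS$ for
all finite non-empty $F$.
\end{observation}

\begin{proof}
No carries occur when $\iota(x)$ and $\iota(x')$ are added in base $3$, and
a common point of $x$ and $x'$ produces the digit $2$.
\end{proof}

\section{Ultrafilters on marked sets}
Here we show that $\cS(V)$ inherits an infinite partition property from a
finite partition property of $V$. Idempotents of a semigroup are ordered by
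letting $e\le e'$ when $e=ee'=e'e$.

\begin{lemma}[See {\cite[Chapters 1 and 2]{HS}}]\label{alg}
Let $X$ be a non-empty compact Hausdorff semigroup in which the maps
$p\mapsto pq$ are continuous. Then $X$ has an idempotent, and below each
idempotent there is a minimal one. If $e$ is a minimal idempotent, then
$eXe$ is a group with unit $e$.
\end{lemma}

For such $e$ and for $p\in X$, the inverse $g$ of $epe$ in $eXe$ will be
called the {\em $e$--inverse\/} of $p$. Since $g=eg=ge$, we have
\begin{equation}\label{inv}
gpe=e,\qquad epg=e,\qquad (pg)(pg)=pg.
\end{equation}
In particular, every set $pX$ contains an idempotent.

\begin{definition}\label{W}
\begin{enumerate}
\item $W$ is the set of pairs $(x,\cB)$ where $x\in\Fin$ and $\cB$ is a
finite family of non-empty finite subsets of $E$. It is a monoid under
coordinatewise union, with unit $1=(\emptyset,\emptyset)$.
\item $W_n$ consists of those $(x,\cB)\in W$ for which $\cB$ is a marking
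and all numbers in $x\cup\bigcup\cB$ are at least $n$. We write $w<w'$ if
$w'\in W_n$ for some $n$ larger than all numbers occurring in $w$.
\item $T=\{p\in\beta W:W_n\in p\mbox{ for all }n\}$. The sets $T_0$, $T_1$
and $T_*$ consist of those $p\in T$ for which $p$--most $(x,\cB)$ satisfy
$x=\emptyset$, $x\cap E=\emptyset$ and $\cB=\emptyset$, respectively.
\item $\eps(x,\cB)=(\emptyset,\cB)$, \ $\pi(x,\cB)=(x,\emptyset)$ \ and \
$\mu(x,\cB)=(x,\{x\cap E\}\setminus\{\emptyset\})$.
\end{enumerate}
\end{definition}

If $w,w'\in W_n$ and $w<w'$, then $ww'\in W_n$. With this, the following is
immediate from the definitions.

\begin{observation}\label{facts}
\begin{enumerate}
\item $T_0\subseteq T_1\subseteq T$ and $T_*\subseteq T$ are closed
submonoids of $\beta W$.
\item $\eps:T\to T_0$ and $\pi:T\to T_*$ are homomorphisms which fix $T_0$
and $T_*$ pointwise, respectively. Also $\pi[T_0]=\{1\}$,
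$\mu[T]\subseteq T$ and $\pi\circ\mu=\pi$.
\item For each infinite $A\subseteq\omega$ there is $v_A\in T_*$
concentrated on pairs $(\{n\},\emptyset)$ with $n\in A$.
\item If $w<w'$ and $\#(w),\#(w')$ are defined, then
$\#(ww')=\#(w)+\#(w')$.
\end{enumerate}
\end{observation}

\begin{proposition}\label{m}
There are $m\in T$ and, for each marking $\cB$, an ultrafilter $u_\cB\in T_1$
such that
\begin{enumerate}
\item[(a)] $\#(w)=1$ for $m$--most $w$,
\item[(b)] $\pi(m)$ is an idempotent,
\item[(c)] $\eps(m)m=u_\cB m=\eps(u_\cB)m=m$,
\item[(d)] for $u_\cB$--most $(y,\cC)$ we have $y\ne\emptyset$ and
$\cB_{\max(y)}=\cB$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a minimal idempotent $e_0$ of $T_0$ and a minimal idempotent
$e\le e_0$ of $T_1$. Then $\eps(e)$ is an idempotent of $T_0$ below
$\eps(e_0)=e_0$, so $\eps(e)=e_0$.

Given $\cB$, let $A=\{n\mbox{ odd}:\cB_n=\cB\}$. Let $g$ be the $e$--inverse
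of $v_A$ in $T_1$ and put $u_\cB=gv_A$. Clause (d) holds, and $u_\cB e=e$ by
\eqref{inv}. Applying $\eps$ we get $\eps(u_\cB)e_0=e_0$, and therefore
$\eps(u_\cB)e=e$.

Next choose $q\in T_*$ such that $\pi(e)v_Eq$ is an idempotent, and put
$h=\mu(v_Eq)$. Then $\pi(h)=v_Eq$, and $\#(w)=1$ for $h$--most $w$. Let
$g_0$ be the $e_0$--inverse of $\eps(h)$ in $T_0$ and set
\[m=ehg_0.\]
Both $e$ and $g_0$ concentrate on pairs with $\#=0$, so (a) follows from
\ref{facts}(4). We have $\pi(m)=\pi(e)v_Eq$, which gives (b). Finally
$\eps(m)=e_0\eps(h)g_0=e_0$. Thus each of $\eps(m)$, $u_\cB$, $\eps(u_\cB)$
is a left unit for $e$, and hence for $m$.
\end{proof}

By (a) and (b), the powers of $m$ have different counts but the same
projection. So one set can be cut into $a$ pieces by its own code and into
$d$ pieces by all later codes. This is how the next proof proceeds.

\begin{theorem}\label{canon}
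Let $c:\Fin\to r$, $r<\omega$. There is $\chi:\bbN\to r$ with the following
property. For all $a,d,k\in\bbN$ there is a block sequence
$\langle x_i:i<\omega\rangle$ such that
\[\nu(x_F)=a+(|F|-1)d\quad\mbox{ and }\quad c(x_F)=\chi(\nu(x_F))\]
whenever $1\le|F|\le k$.
\end{theorem}

\begin{proof}
Let $m$ and $u_\cB$ be given by \ref{m}. If $\cB$ is a marking, let
$C(x,\cB)$ be the value of $c(x\cup y)$ for $u_\cB$--most $(y,\cC)$. On the
rest of $W$ let $C$ be $0$. Put $\chi(s)=C(m^s)$.

Fix $a,d,k$ and write $p_\ell=m^{a+\ell d}$. By induction on $j$ we choose
sets $x_i$ (for $i<j$) and pairs $P^j_F\in W$ (for $F\subseteq j$) so that
\begin{enumerate}
\item[(i)] the first coordinate of $P^j_F$ is $x_F$, and the second is a
marking which does not depend on $F$,
\item[(ii)] $\#(P^j_F)=|F|d$,
\item[(iii)] $C(P^j_Fp_\ell)=\chi(a+(|F|+\ell)d)$ whenever $|F|+\ell<k$.
\end{enumerate}
We start with $P^0_\emptyset=1$. Suppose that stage $j$ has been reached,
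and write $P_F$ for $P^j_F$. Below, $F$ ranges over subsets of $j$ and $\ell$
over numbers less than $k$, so each list of demands is finite.

\begin{claim}
There are $w,w'\in W_j$ such that $\pi(w)=\pi(w')$ and
\begin{enumerate}
\item[$(*)_1$] $P_F<w'$, \ $\#(w')=a$ \ and \ $C(P_Fw')=C(P_Fp_0)$,
\item[$(*)_2$] $P_F<w$, \ $\#(w)=d$, \ $C(P_Fwp_\ell)=C(P_Fp_{\ell+1})$ \
and\\ $C(P_F\eps(w)p_\ell)=C(P_Fp_\ell)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
By \eqref{typ} and \ref{m}(a), the set $A'$ of those $w'\in W_j$ which
satisfy $(*)_1$ belongs to $m^a$. We have $m^dp_\ell=p_{\ell+1}$ and, by
\ref{m}(c), $\eps(m^d)p_\ell=p_\ell$. Hence the set $A$ of those $w\in W_j$
which satisfy $(*)_2$ belongs to $m^d$. By \ref{m}(b),
$\pi(m^a)=\pi(m)=\pi(m^d)$. This ultrafilter contains both $\pi[A']$ and
$\pi[A]$, so these sets meet.
\end{proof}

Let $z$ be the common first coordinate of $w$ and $w'$. By (i) we have
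$P_Fw'=(x_F\cup z,\cB)$ for a marking $\cB$ independent of $F$. Choose
$b=(y,\cC)\in W_j$ such that $P_F,w,w'<b$ and
\begin{enumerate}
\item[$(*)_3$] $y$ is a non-empty set of odd numbers and
$\cB_{\max(y)}=\cB$,
\item[$(*)_4$] $c(x_F\cup z\cup y)=C(P_Fw')$,
\item[$(*)_5$] $C(P_Fwbp_\ell)=C(P_Fwp_\ell)$ \ and \
$C(P_F\eps(w)\eps(b)p_\ell)=C(P_F\eps(w)p_\ell)$.
\end{enumerate}
All these demands hold for $u_\cB$--most $b$. For $(*)_3$ use \ref{m}(d),
for $(*)_4$ the definition of $C$, and for $(*)_5$ use \eqref{typ} and
$u_\cB p_\ell=\eps(u_\cB)p_\ell=p_\ell$. Now put
\[x_j=z\cup y,\qquad P^{j+1}_{F\cup\{j\}}=P_Fwb,\qquad
P^{j+1}_F=P_F\eps(w)\eps(b).\]
Clause (i) is clear, (ii) follows from \ref{facts}(4), and (iii) follows
from $(*)_5$, $(*)_2$ and the inductive hypothesis.

The sets $x_j$ form a block sequence. Let $F\subseteq j$ and $|F|<k$, and
consider the objects chosen at stage $j$. By $(*)_3$, $(*)_1$ and (ii),
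\[\nu(x_{F\cup\{j\}})=\#(P_Fw')=a+|F|d,\]
and by $(*)_4$, $(*)_1$ and (iii),
\[c(x_{F\cup\{j\}})=C(P_Fw')=C(P_Fp_0)=\chi(a+|F|d).\qedhere\]
\end{proof}

\begin{conclusion}\label{transfer}
Suppose that $k\ge2$ and every $r$--colouring of $V\subseteq\bbN$ has a
monochromatic arithmetic progression of length $k$. Then for every
$r$--colouring of $\cS(V)$ there is a block sequence such that all $x_F$
with $1\le|F|\le k$ belong to $\cS(V)$ and have the same colour.
\end{conclusion}

\begin{proof}
Extend the colouring to $c:\Fin\to r$ and let $\chi$ be given by
\ref{canon}. Use $a,d\in\bbN$ such that $a,a+d,\ldots,a+(k-1)d$ belong to
$V$ and have the same value of $\chi$.
\end{proof}

\section{Progressions without cubes}
In view of \ref{neg} and \ref{transfer}, we need a set with no $k$--cube on
which van der Waerden's theorem holds for length $k$. For $k\ge3$ we obtain
it by deleting a few points from random sets.

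\begin{theorem}[Conlon and Gowers {\cite[Theorem 1.12]{CG}}, Schacht
\cite{Sc}]\label{random}
For $k\ge3$ and $\delta>0$ there is $K>0$ with the following property. Let
$R$ contain each element of $\{1,\ldots,n\}$ independently with probability
$p>Kn^{-1/(k-1)}$. Then, with probability tending to $1$ as $n\to\infty$,
every subset of $R$ of size at least $\delta|R|$ includes an arithmetic
progression of length $k$.
\end{theorem}

\begin{lemma}\label{finiteV}
For $k\ge3$ and $r\ge1$ there is a finite set $V_r\subseteq\bbN$ with no
$k$--cube, every $r$--colouring of which has a monochromatic arithmetic
progression of length $k$.
\end{lemma}

\begin{proof}
For $\bar d\in{\mathbb Q}^k$ and $I\subseteq k$ write
$d_I=\sum_{i\in I}d_i$. The {\em pattern\/} of $\bar d\in\bbN^k$ is the set
of pairs $(I,J)$ with $d_I=d_J$. The pattern determines the number $s$ of
distinct sums $d_I$. It also determines the space
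\[L=\{\bar z\in{\mathbb Q}^k:z_I=z_J\mbox{ for all $(I,J)$ in the
pattern}\}\]
and its dimension $j\ge1$.

\begin{claim}
$s\ge j(k-1)+2$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\xi_0,\ldots,\xi_{k-1}$ be the coordinate functionals on $L$. They span
the dual of $L$. As $\bar d\in L$, they are non-zero and have exactly $s$
distinct subset sums. Start with $j$ of them which form a basis, and so have
$2^j$ subset sums, and adjoin the others one at a time. Let $Q$ be the
current set of subset sums and $\xi$ the next functional. Some $j-1$ members
of the basis form an independent set together with $\xi$. Hence $Q$ meets at
least $2^{j-1}\ge j$ lines parallel to $\xi$, and on each of them $Q+\xi$
has a point outside $Q$. Thus $s\ge2^j+j(k-j)$, and it remains to note that
$2^j\ge j(j-1)+2$.
\end{proof}

Let $K$ be given by \ref{random} for $\delta=1/(2r)$, and take
$p=2Kn^{-1/(k-1)}$. At most $n^{j+1}$ tuples
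$(a,\bar d)\in\{1,\ldots,n\}^{k+1}$ have a given pattern. So the expected
number of $k$--cubes in $R$ with this pattern is at most
\[n^{j+1}p^s\le np\cdot(np^{k-1})^j\cdot p=o(np).\]
The number of patterns depends only on $k$, and $np\to\infty$. Hence for
large $n$ there is an outcome $R$ which satisfies the conclusion of
\ref{random}, has at least $np/2$ elements, and includes at most $np/4$
$k$--cubes. Delete one point of each cube to get $V_r$. In any
$r$--colouring of $V_r$ some class has at least $|R|/(2r)$ elements.
\end{proof}

\begin{proposition}\label{V}
For $k\ge2$ there is $V\subseteq\bbN$ with no $k$--cube, every finite
colouring of which has a monochromatic arithmetic progression of length $k$.
\end{proposition}

\begin{proof}
We use the identity
\begin{equation}\label{face}
b+(b+d+d')=(b+d)+(b+d').
\end{equation}
For $k=2$ take the powers of $2$. If $b,d,d'\in\bbN$ and the four terms of
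\eqref{face} were powers of $2$, each term on the right would be at most
half of $b+d+d'$, which is impossible.

For $k\ge3$ let $U_1=V_1$ and $U_{r+1}=U_r\cup\lambda_rV_{r+1}$, where
$\lambda_r$ is an integer larger than $2\max(U_r)$. The set
$V=\bigcup_rU_r$ has the partition property. Suppose that $U_r$ includes no
$k$--cube but $U_{r+1}$ does. The least point of the cube must be in $U_r$
and the largest in $\lambda_rV_{r+1}$. So among
$a,\ a+d_0,\ a+d_0+d_1,\ldots$ there are three consecutive terms
$b,\ b+d,\ b+d+d'$ with the first in $U_r$ and the last in
$\lambda_rV_{r+1}$. The point $b+d'$ is in the cube too. Modulo $\lambda_r$
the left side of \eqref{face} has residue $b$. Each term on the right has
residue $0$ or a residue in $(b,\lambda_r/2)$, so their sum does not have
residue $b$, a contradiction.
\end{proof}

\begin{conclusion}\label{mainA}
For every $k\ge2$ there is $S\subseteq\bbN$ such that
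\begin{enumerate}
\item[(a)] in every finite partition of $S$ some piece includes
$\FS_{\le k}(Y)$ for an infinite set $Y$, and
\item[(b)] there are no $y_0,\ldots,y_k\in\bbN$, distinct or not, with all
non-empty subsums in $S$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Let $S=\iota[\cS(V)]$ with $V$ as in \ref{V}. Clause (a) follows from
\ref{transfer}, and clause (b) from \ref{three} and \ref{neg}.
\end{proof}

\begin{remark}
Taking $|V|=r+1$ instead, we get a union of $r+1$ sum-free sets in which
every $r$--colouring has a monochromatic $\FS_{\le2}(Y)$ with $Y$ infinite.
\end{remark}

\section{Ultrafilters on decision trees}
In \ref{canon} the counts form an arithmetic progression, and $\chi$ need
not be constant on an infinite one. To treat sums of unbounded length we
want the counts to follow an arbitrary increasing sequence. So the way a
summand is counted must depend on the summands after it, and we let the
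codes be decision trees which read a set from the top down. The symbols $W$,
$W_n$, $T$, $m$ and so on get new, parallel meanings in this section.

\begin{definition}
\begin{enumerate}
\item {\em Trees\/} are the finite terms built from two leaves, $\circ$ and
$\bullet$, by forming nodes $\langle n,\tau_0,\tau_1\rangle$ with a {\em
label\/} $n<\omega$. The tree $\theta[\tau]$ is obtained from $\theta$ by
substituting $\tau$ for every $\circ$.
\item A tree is {\em decreasing\/} if its labels strictly decrease along
every path from the root. A {\em code\/} is a decreasing tree with no leaf
$\circ$.
\item The {\em run\/} of a tree on $x\in\Fin$ starts at the root. At
$\langle n,\tau_0,\tau_1\rangle$ it {\em asks about\/} $n$, and moves to
$\tau_1$ if $n\in x$ and to $\tau_0$ otherwise. We let $\mk(x,\tau)$ be the
set of members of $x\cap E$ about which the run of $\tau$ on $x$ asks.
\item Fix a list $\langle\sigma_n:n\mbox{ odd}\rangle$ of codes in which
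every code appears infinitely often. The family $\cS^*$ consists of those
$x\in\Fin$ for which $x\cap E\ne\emptyset$, $\max(x)$ is odd,
\[\min(x\cap E)\in\mk(x,\sigma_{\max(x)})\quad\mbox{ and }\quad
|\mk(x,\sigma_{\max(x)})|\le\min(x).\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{notIP}
$\iota[\cS^*]$ is not an IP set.
\end{proposition}

\begin{proof}
Otherwise, by \ref{three} and after passing to a subsequence, there is a
block sequence with all non-empty finite unions in $\cS^*$. Let
$n=\min(x_0)$, $\sigma=\sigma_{\max(x_n)}$ and $x=x_0\cup\ldots\cup x_n$.
For $i\le n$, the run of $\sigma$ on $x_i\cup\ldots\cup x_n$ asks about
$\min(x_i\cap E)$. As $\sigma$ is decreasing, so does its run on $x$. Hence
$|\mk(x,\sigma)|>n=\min(x)$, a contradiction.
\end{proof}

\begin{definition}
\begin{enumerate}
\item $W$ is the monoid of pairs $(x,\tau)$, where $x\in\Fin$ and $\tau$ is
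a tree, with the product $(x,\tau)(y,\theta)=(x\cup y,\theta[\tau])$ and
unit $(\emptyset,\circ)$. We put $\pi(x,\tau)=(x,\circ)$.
\item $W_n$ consists of those $(x,\tau)$ for which $\tau$ is decreasing, its
run on $x$ ends at a leaf $\circ$, all members of $x$ are at least $n$, and
all labels on paths leading to leaves $\circ$ are at least $n$.
\item The relation $w<w'$ and the sets $T$, $T_0$, $T_1$ are defined from
$\langle W_n:n<\omega\rangle$ as in \ref{W}, and $T_*=\pi[T]$.
\end{enumerate}
\end{definition}

Let $\tau$ be decreasing and $w=(x,\tau)<w'=(y,\theta)$. Then $\theta[\tau]$
is decreasing, and its run on $x\cup y$ is the run of $\theta$ on $y$
followed by the run of $\tau$ on $x$. Therefore
\begin{equation}\label{add}
\mk(ww')\mbox{ is the disjoint union of }\mk(w)\mbox{ and }\mk(w').
\end{equation}
If in addition $w,w'\in W_n$, then $ww'\in W_n$. Hence $T,T_0,T_1,T_*$ are
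closed submonoids of $\beta W$, and $\pi$ is a homomorphism fixing $T_*$
pointwise.

Fix a minimal idempotent $e_0$ of $T_0$ and a minimal idempotent $e\le e_0$
of $T_1$. Let $h\in T$ concentrate on pairs
$(\{n\},\langle n,\bullet,\circ\rangle)$ with $n$ even. Choose $q\in T_*$
such that $\pi(eh)q$ is an idempotent, and put $m=ehq$.

\begin{observation}\label{mtree}
Let $s\ge1$. Then $em^s=m^s$ and $\pi(m^s)=\pi(m)$. For $m^s$--most
$(x,\tau)$, the set $\mk(x,\tau)$ has $s$ elements and contains
$\min(x\cap E)$.
\end{observation}

We will have to join two codes under a new root, without either branch
being affected by the presence of the other. The next lemma makes this
possible.

\begin{lemma}\label{reset}
There are $\rho\in T_1$ and an ultrafilter $R$ concentrated on codes such
that, for every code $\tau$, the image of $\rho$ under
$(y,\theta)\mapsto\theta[\tau]$ is $R$.
\end{lemma}

\begin{proof}
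Let $n<\omega$, let $\Lambda$ be a finite non-empty set of codes, and let
$f$ be a finite colouring of the trees. Take a complete binary tree whose
levels are labelled by decreasing odd numbers, all larger than $n$ and than
the labels occurring in $\Lambda$. Each assignment of members of $\Lambda$
to its $N$ leaves gives a code, so $f$ induces a colouring of $\Lambda^N$.
If $N$ is large, the Hales--Jewett theorem \cite{HJ} provides a
monochromatic combinatorial line. Let $\theta$ have $\circ$ at the moving
coordinates of the line and the fixed codes at the other leaves. Let $y$ be
a set of labels of the levels which steers the run to a leaf $\circ$. Then
\[(y,\theta)\in W_n,\quad y\cap E=\emptyset,\quad\mbox{and
$f(\theta[\tau])$ is the same for all }\tau\in\Lambda.\]
As $n,\Lambda,f$ vary, the sets of pairs with these properties form a filter
base. Any ultrafilter $\rho$ extending it is as required.
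\end{proof}

For each code $\sigma$ fix a non-principal ultrafilter $D_\sigma$ on
$\{n\mbox{ odd}:\sigma_n=\sigma\}$. For codes $\sigma,\tau$ put
\[v_{\sigma,\tau}=\lim_{n\to D_\sigma}(\{n\},\langle n,\tau,\circ\rangle)
\in T_1,\qquad
v'_\sigma=\lim_{\tau'\to R}\ \lim_{n\to D_\sigma}
(\emptyset,\langle n,\circ,\tau'\rangle)\in T_0.\]
Let $g_{\sigma,\tau}$ be the $e$--inverse of $\rho v_{\sigma,\tau}$ in
$T_1$, and let $g'_\sigma$ be the $e_0$--inverse of $v'_\sigma$ in $T_0$. By
\eqref{inv},
\begin{equation}\label{neutral}
g_{\sigma,\tau}\,\rho\,v_{\sigma,\tau}\,p=p=g'_\sigma v'_\sigma p\quad
\mbox{ whenever }ep=p.
\end{equation}
The ultrafilter $\pi(v_{\sigma,\tau})$ does not depend on $\tau$. Neither
does $\pi(g_{\sigma,\tau})$, since it is the inverse of
$\pi(e\rho v_{\sigma,\tau}e)$ in the group $\pi[eT_1e]$. So the image
$Y_\sigma$ of $g_{\sigma,\tau}\rho v_{\sigma,\tau}$ under
$(y,\theta)\mapsto y$ depends on $\sigma$ only. For each $n$,
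$Y_\sigma$--most $y$ are non-empty sets of odd numbers above $n$ with
$\sigma_{\max(y)}=\sigma$.

\begin{proposition}\label{merge}
Let $C$ be a finite colouring of $W$, let $p=ep\in T$, let
$\sigma,\tau_0,\tau_1$ be codes, and let $\cX\subseteq\Fin$ be finite. Then
for $Y_\sigma$--most $y$ there is a code $\tau$ such that for all $x\in\cX$:
\begin{enumerate}
\item[(a)] $C((x,\tau)p)=C((x,\tau_0)p)$ \ and \
$\mk(x,\tau)=\mk(x,\tau_0)$,
\item[(b)] $C((x\cup y,\tau)p)=C((x,\tau_1)p)$ \ and \
$\mk(x\cup y,\tau)=\mk(x,\tau_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{neutral} and \eqref{typ}, $g'_\sigma$--most pairs
$(\emptyset,\theta)$ satisfy, for all $x\in\cX$,
\[(x,\tau_0)<(\emptyset,\theta)\quad\mbox{ and }\quad
C((x,\theta[\tau_0])v'_\sigma p)=C((x,\tau_0)p).\]
Fix such a pair, and let $\eta_0=\theta[\tau_0]$ and $g=g_{\sigma,\eta_0}$.
Below, ``typically'' means ``for $g$--most $w$, for $\rho$--most $w'$, for
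$D_\sigma$--most $n$''. Given $w,w',n$ define
\[(y',\eta_1)=(\emptyset,\tau_1)ww',\qquad y=y'\cup\{n\},\qquad
\tau=\langle n,\eta_0,\eta_1\rangle.\]
Then
\begin{align*}
(x,\tau)&=(x,\tau_0)\,(\emptyset,\theta)\,
(\emptyset,\langle n,\circ,\eta_1\rangle),\\
(x\cup y,\tau)&=(x,\tau_1)\,w\,w'\,(\{n\},\langle n,\eta_0,\circ\rangle).
\end{align*}
Typically the factors in each line increase with respect to $<$, and only
the first can have even numbers in its first coordinate. So $\tau$ is a
code, and the assertions about $\mk$ follow from \eqref{add}.

By the second line, the typical value of $C((x\cup y,\tau)p)$ is
$C((x,\tau_1)g\rho v_{\sigma,\eta_0}p)$, which equals $C((x,\tau_1)p)$ by
\eqref{neutral}. Next, for $g$--most $w$ the tree of $(\emptyset,\tau_1)w$
is a code, so by \ref{reset} the image of $\rho$ under $w'\mapsto\eta_1$ is
$R$. Hence, by the first line, the typical value of $C((x,\tau)p)$ is
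$C((x,\eta_0)v'_\sigma p)=C((x,\tau_0)p)$.

Thus typically $y$ has a code $\tau$ as required. By the definition of
$Y_\sigma$, this means that $Y_\sigma$--most $y$ have one.
\end{proof}

\begin{theorem}\label{schreier}
For every finite colouring of $\cS^*$ there is a block sequence such that
all $x_F$ with $1\le|F|\le\min(F)+1$ belong to $\cS^*$ and have the same
colour.
\end{theorem}

\begin{proof}
Extend the colouring to $c:\Fin\to r$. For a code $\sigma$ let $C(x,\sigma)$
be the value of $c(x\cup y)$ for $Y_\sigma$--most $y$, and let $C$ be $0$ on
the rest of $W$. Choose $i^*<r$ and $0=s_0<s_1<s_2<\ldots$ such that
$C((\emptyset,\bullet)m^{s_\ell})=i^*$ for all $\ell\ge1$.

For $F\in\Fin$ and $\ell<\omega$, call $(F,\ell)$ {\em admissible\/} if
$F=\emptyset$ or $|F|+\ell\le\min(F)+1$. (Here $\ell$ is the number of
summands still to come.) Say that $(x,\tau)$ {\em fits\/} $(F,\ell)$ if
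\[C((x,\tau)m^{s_\ell})=i^*,\qquad|\mk(x,\tau)|=s_{\ell+|F|}-s_\ell,\]
and, when $F\ne\emptyset$, also $\min(x\cap E)\in\mk(x,\tau)$. By induction
on $j$ we choose sets $x_i$ (for $i<j$) with $\min(x_i)\ge s_{i+1}$ and
codes $\tau^j_\ell$ (for $\ell\ge1$) so that
\begin{enumerate}
\item[$(\boxplus)_j$] $(x_F,\tau^j_\ell)$ fits $(F,\ell)$ whenever
$F\subseteq j$, $\ell\ge1$ and $(F,\ell)$ is admissible.
\end{enumerate}
We start with $\tau^0_\ell=\bullet$. At stage $j$, let $F$ range over
subsets of $j$. For $\ell\le j$ choose $w_\ell=(z,\theta_\ell)$, with $z$
independent of $\ell$, such that
\begin{itemize}
\item $(x_F,\tau^j_{\ell+1})<w_\ell$ and $\min(z)\ge s_{j+1}$,
\item $\mk(w_\ell)$ has $s_{\ell+1}-s_\ell$ elements and contains
$\min(z\cap E)$,
\item $C((x_F,\tau^j_{\ell+1})w_\ell m^{s_\ell})=
C((x_F,\tau^j_{\ell+1})m^{s_{\ell+1}})$.
\end{itemize}
By \ref{mtree} and \eqref{typ}, the demands on $w_\ell$ define a member of
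$m^{s_{\ell+1}-s_\ell}$. These ultrafilters have the same image under $\pi$,
so a common $z$ exists. Let $\tau'_\ell=\theta_\ell[\tau^j_{\ell+1}]$. If
$(F\cup\{j\},\ell)$ is admissible, then $\ell\le j$ and $(F,\ell+1)$ is
admissible. So $(\boxplus)_j$ and \eqref{add} give
\begin{enumerate}
\item[$(\odot)$] $(x_F\cup z,\tau'_\ell)$ fits $(F\cup\{j\},\ell)$ whenever
the latter is admissible, $\ell\ge0$.
\end{enumerate}

Put $\sigma=\tau'_0$ and $\cX=\{x_F,\ x_F\cup z:F\subseteq j\}$. Choose $y$
with the following properties, each of which holds for $Y_\sigma$--most $y$:
\begin{itemize}
\item $y$ is a non-empty set of odd numbers lying above $z$ and above the
labels of $\sigma$, and $\sigma_{\max(y)}=\sigma$,
\item $c(x_F\cup z\cup y)=C(x_F\cup z,\sigma)$,
\item for $1\le\ell\le j$, the conclusion of \ref{merge} holds for
$p=m^{s_\ell}$ and for $\tau^j_\ell,\tau'_\ell$ in place of
$\tau_0,\tau_1$.
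\end{itemize}
Let $x_j=z\cup y$. For $1\le\ell\le j$ let $\tau^{j+1}_\ell$ be the code
provided by \ref{merge}, and for $\ell>j$ let $\tau^{j+1}_\ell=\bullet$. For
$\ell\le j$, the demand $(\boxplus)_{j+1}$ follows from \ref{merge}(a) and
$(\boxplus)_j$ for sets omitting $j$, and from \ref{merge}(b) and $(\odot)$
for sets containing $j$. For $\ell>j$ it concerns only the empty set, and
holds by the choice of $s_\ell$.

Finally, suppose that $G=F\cup\{j\}$, $F\subseteq j$ and
$|G|\le\min(G)+1$. We apply $(\odot)$ of stage $j$ with $\ell=0$. It gives
$c(x_G)=C(x_F\cup z,\sigma)=i^*$. Also, the set
$\mk(x_G,\sigma)=\mk(x_F\cup z,\sigma)$ contains $\min(x_G\cap E)$ and has
$s_{|G|}\le s_{\min(G)+1}\le\min(x_G)$ elements. Since
$\sigma=\sigma_{\max(x_G)}$, we get $x_G\in\cS^*$.
\end{proof}

From \ref{notIP} and \ref{schreier} we obtain our second main result.

\begin{conclusion}\label{mainB}
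The set $S=\iota[\cS^*]$ is not an IP set, but for every finite partition of
$S$ there are $y_0<y_1<\ldots$ such that all sums $\sum_{i\in F}y_i$ with
$1\le|F|\le\min(F)+1$ lie in one piece.
\end{conclusion}

\begin{corollary}
Let $\Gamma_k$ be the set of ultrafilters on $\bbN$ each member of which
includes $\FS_{\le k}(Y)$ for some infinite $Y$. Then
$\Gamma_2\supsetneq\Gamma_3\supsetneq\ldots$, and $\bigcap_k\Gamma_k$ is
strictly larger than the closure of the set of idempotents of
$(\beta\bbN,+)$.
\end{corollary}

\begin{proof}
If $S$ satisfies \ref{mainA}(a), then it is outside the ideal generated by
the sets which include no $\FS_{\le k}(Y)$ with $Y$ infinite. So $S$ belongs
to a member of $\Gamma_k$. Hence \ref{mainA} gives
$\Gamma_k\ne\Gamma_{k+1}$. The set of \ref{mainB} satisfies \ref{mainA}(a)
for every $k$, so by compactness it belongs to a member of
$\bigcap_k\Gamma_k$. The closure of the set of idempotents consists of the
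ultrafilters all of whose members are IP sets (see \cite[Chapter 5]{HS}).
\end{proof}

\begin{remark}
We do not know whether \ref{mainB} has an analogue for every hereditary
family of finite index sets $F$ which is closed in $2^\omega$.
\end{remark}

\section{Sparse sets of possibilities}
We return to the setting of \cite{RS}, where each term of the homogeneous
sequence is a large finite set of partial functions.

\begin{context}\label{big}
For $n<\omega$ let $\bH(n)$ be a finite non-empty set, and let $\nor_n$ be a
real function on its non-empty subsets. We assume that for all $r,M<\omega$
and all sufficiently large $n$, every $r$--colouring of $\bH(n)$ is constant
on a set $A$ with $\nor_n(A)\ge M$.

By a {\em creature\/} we mean a function $t$ with $\dom(t)\in\Fin$ and
$\emptyset\ne t(n)\subseteq\bH(n)$. We put
$\val[t]=\prod_{n\in\dom(t)}t(n)$ and
$\nor[t]=\min\{\nor_n(t(n)):n\in\dom(t)\}$, with $\nor[\emptyset]=\infty$.
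\end{context}

\begin{example}
One may take $\bH(n)=n+1$ and $\nor_n(A)=|A|$. One may also take a pure
candidate $\bar t$ for an FFCC pair $(K,\Sigma)$ with bigness, in the sense
of \cite{RS}. Then $\bH(n)$ is the set of values of $t_n$, and $\nor_n(A)$
is the largest norm of a member of $\Sigma(t_n)$ with all values in $A$ (or
$0$ if there is none).
\end{example}

\begin{theorem}
Let $k\ge2$, let $V$ be as in \ref{V}, and let $S$ be the set of all
functions $f\in\prod_{n\in x}\bH(n)$ with $x\in\cS(V)$.
\begin{enumerate}
\item[(a)] For every finite colouring of $S$ there are creatures $t_i$ whose
domains form a block sequence, with $\nor[t_i]\ge i$, such that the sets
$\val[\bigcup_{i\in F}t_i]$ for $1\le|F|\le k$ are all included in one
colour class.
\item[(b)] No $k+1$ functions with pairwise disjoint domains have all their
non-empty unions in $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
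Clause (b) follows from \ref{neg}. For (a), replace the finite sets $x$ in
\ref{W} by creatures $t$, reading every condition on $x$ as a condition on
$\dom(t)$. Creatures are multiplied by union (where the domains overlap, the
second factor prevails). In $W_n$ we also require $\nor[t]\ge n$. Put
$\val[(t,\cB)]=\val[t]\times\{\cB\}$, and keep in $T$ only those
ultrafilters $p$ for which
\begin{enumerate}
\item[$(\circledast)$] every finite colouring of the pairs $(f,\cB)$ is
constant on $\val[w]$ for $p$--most $w$.
\end{enumerate}

We check that \ref{facts} remains true. The condition $(\circledast)$ is
closed. It is preserved by $\eps$, $\pi$ and $\mu$, since each of them comes
from a map on pairs $(f,\cB)$ which takes $\val[w]$ onto the set of values
of the image of $w$. For products, let $p,q\in T$ and let $\gamma$ be a
finite colouring. By $(\circledast)$ for $q$, each pair $(f,\cB)$ has a
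colour $\gamma'(f,\cB)$ such that, for $q$--most $w'$,
\[\gamma(f\cup f',\cB\cup\cC)=\gamma'(f,\cB)\quad\mbox{ for all }
(f',\cC)\in\val[w'].\]
For $p$--most $w$ the colouring $\gamma'$ is constant on the finite set
$\val[w]$, and then $\gamma$ is constant on $\val[ww']$ for $q$--most $w'$.
Lastly, let $A\subseteq\omega$ be infinite. By \ref{big}, for all $n$ and
$\gamma$ there is $w=(t,\emptyset)\in W_n$ such that $\dom(t)$ is one point
of $A$ and $\gamma$ is constant on $\val[w]$. The sets of such $w$ form a
filter base, and this gives $v_A$.

The proofs of \ref{m} and \ref{canon} use no other properties of $T$, so
they apply without change. Extend the given colouring to a map $c$ from all
finite partial functions to $r$. Colour a creature $t$ by the value of $c$
on $\val[t]$ if $c$ is constant there, and by $r$ otherwise. Let $C$ and
$\chi$ be obtained from this colouring as in \ref{canon}.

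We claim that $\chi$ omits the value $r$. By $(\circledast)$ for $u_\cB$,
each pair $(f,\cB)$ with $\cB$ a marking has a colour $c^*(f,\cB)<r$ such
that, for $u_\cB$--most $(t',\cC)$, we have $c(f\cup f')=c^*(f,\cB)$ for all
$f'\in\val[t']$. For $m^s$--most $w$ the colouring $c^*$ is constant on
$\val[w]$, and then $C(w)$ is this constant. So $\chi(s)<r$.

Now choose a progression $a,a+d,\ldots,a+(k-1)d$ in $V$ on which $\chi$ is
constant. The sequence constructed in \ref{canon} is as required. Its $j$-th
term has norm at least $j$ because it is built from members of $W_j$.
\end{proof}

\end{document}
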